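# A BKK theorem for spherical varieties and spherical bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofscheier, Khovanskii and Monin expressed intersection numbers on toric bundles as integrals over polytopes. We extend their theorem to bundles whose fibre is any projective spherical variety. Our formula pairs powers of divisors with every cycle class of the fibre, and with the Chern–Schwartz–MacPherson class of every Borel orbit. A K-theoretic companion expands twisted differential forms in Hall–Littlewood polynomials over lattice points of the moment polytope. As an application we obtain the Euler characteristic and the χ_y-genus of generic complete intersections in every spherical homogeneous space.

## 1. Introduction

### 1.1 Previous results

Let $X$ be a smooth projective toric variety and $L$ an ample line bundle with polytope $\Delta$. Let $p:E_X\to S$ be the bundle associated with a principal torus bundle $E$, whose characteristic homomorphism is $\kappa_E$. The main theorem of Hofscheier, Khovanskii and Monin [HKM, Theorem 4.1] says that
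$$p_*e^{c_1(L_E)}=\int_\Delta \kappa_E(e^{\lambda})\,d\lambda .\tag{0}$$
Later work treats quasitoric fibres [KLM], Chow theory with singular toric fibres [CMN], and K-theory [DGM]. In all of it the structure group is a torus and the fibre is toric or quasitoric.

For spherical varieties, the best polytope formulas I know are the following.

* Kazarnovskii [Ka] and Brion [B1] computed top intersection numbers of divisors.
* Kiritchenko [Ki] computed the intersection numbers of divisors with Chern classes, and hence Euler characteristics of complete intersections, when the open orbit is a reductive group. Brion and Joshua [BJ] treated Chern classes of wonderful symmetric varieties of minimal rank.
* Kaveh and Khovanskii [KK] computed the arithmetic genus and some of the numbers $h^{p,0}$ of complete intersections in an arbitrary spherical homogeneous space.
* For tori, the χ_y-genus is due to Danilov and Khovanskii [DK]. See [MS] for an equivariant form.

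Brion [B3] studied Borel orbit closures, including degenerations of the multiplicity-free ones. Equivariant cohomology [BDP, B2] gives algorithms for intersection numbers on a given smooth compactification.

### 1.2 Notation

Let $G$ be a connected complex reductive group with Borel subgroup $B=TU$. Write $\Lambda$ for the character lattice of $T$, $R\supset R^+$ for the roots, $W$ for the Weyl group and $w_0$ for its longest element. We identify $H_T^*(\mathrm{pt},\mathbb R)$ with $\operatorname{Sym}\Lambda_{\mathbb R}$ by $c_1^T(\mathbb C_\lambda)=\lambda$, and denote its completion by $\mathcal H$.

Let $X$ be a normal projective spherical $G$-variety, so that $B$ has finitely many orbits on $X$. Let $L$ be a globally generated $G$-linearized line bundle. A $B$-eigensection of $L^k$ is determined up to a scalar by its weight $\lambda$. The points $\lambda/k$ are the rational points of the *moment polytope* $\Delta=\Delta(L)$.

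For a nonempty face $Q$ of $\Delta$, let $W_Q$ be its pointwise stabilizer and $R_Q$ the set of roots orthogonal to it. Let $P_Q$ be the corresponding parabolic subgroup containing the opposite Borel subgroup $B^-=TU^-$.

To each $B$-orbit $O\subset X$ we attach:

* the lattice $M_O$ of weights of $B$-eigenfunctions on $O$, whose rank is denoted $\operatorname{rk}O$;
* the set $M_O(L)$ of weights of eigensections of $L|_O$, which is a coset of $M_O$;
* the convex hull $\Delta_O$ of the points $\lambda/k$ whose eigensections do not vanish on $O$.

A product of eigensections is nonzero on $O$ exactly when each factor is. Hence $\Delta_O$ is a face of $\Delta$, possibly empty. Taking ratios of eigensections shows that it is parallel to a subspace of $M_O\otimes\mathbb R$.

Call $O$ **essential** if $\Delta_O\ne\emptyset$ and $\dim\Delta_O=\operatorname{rk}O$. In that case let $d\lambda_O$ be Lebesgue measure on $\Delta_O$, normalized by $M_O$. For a $B$-invariant function $\varphi:X\to\mathbb Z$ and a face $Q$, define a measure on $Q$ by
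$$\mu_Q(\varphi)=\sum_{O\text{ essential},\ \Delta_O=Q}\varphi(O)\,d\lambda_O .$$

The group $W$ acts on such functions by Euler integration (see §2):
$$(w\varphi)(x)=\int_{gB\in BwB/B}\varphi(g^{-1}x)\,d\chi .$$
It also acts on $\mathcal H$ by the Demazure–Lusztig operators $\mathcal T_w$ (see [AM]). For a simple root $\alpha$,
$$\mathcal T_{s_\alpha}f=s_\alpha f-\frac{f-s_\alpha f}{\alpha}.$$
Write
$$K_w(\lambda):=\mathcal T_{ww_0}(e^{w_0\lambda})=\sum_{i}K_{w,i}(\lambda),$$
where $K_{w,i}$ comes from the part of $\mathcal T_{ww_0}$ that lowers degree by $i$. In particular $K_{w,i}=0$ for $i<0$.

Finally, $c^T(\varphi)=\sum_j c_j^T(\varphi)$ is the equivariant Chern–Schwartz–MacPherson class, graded by dimension. If $\dim O=d$, then $c_d^T(\mathbf 1_O)=[\overline O]$.

### 1.3 New results

**Theorem A.** *For every $B$-invariant $\varphi:X\to\mathbb Z$ and every $j$,*
$$I_j(\varphi):=\int_X e^{c_1^T(L)}\cap c_j^T(\varphi)\;=\;\sum_{Q}\ \sum_{w\in W/W_Q}\ \int_Q K_{w,\,j-\dim Q}(\lambda)\,d\mu_Q(w^{-1}\varphi).\tag{1}$$
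*Here $Q$ runs over the nonempty faces of $\Delta$, and each term is independent of the representative $w$. If $\varphi$ is $G$-invariant, then*
$$\sum_jI_j(\varphi)=\sum_{O\text{ essential}}\varphi(O)\int_{\Delta_O}J_{\Delta_O}(\lambda)\,d\lambda_O,\qquad J_Q(\lambda)=\sum_{w\in W/W_Q}w\Big(e^\lambda\prod_{\alpha\in R^+\setminus R_Q}\frac{1+\alpha}{\alpha}\Big).\tag{2}$$
*The non-equivariant form of (2) is*
$$\int_Xe^{c_1(L)}\cap c(\varphi)=\sum_{O\text{ essential}}\frac{\varphi(O)}{|W_{\Delta_O}|}\int_{\Delta_O}\Psi\,d\lambda_O,\qquad \Psi(\lambda)=\prod_{\alpha>0}(1+\partial_\alpha)\prod_{\alpha>0}\frac{\langle\lambda,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle},\tag{3}$$
*where $\partial_\alpha$ is the derivative along $\alpha$ and $\rho$ is half the sum of the positive roots.*

For dominant $\lambda\in\Lambda$, let $W_\lambda(t)=\sum_{w\lambda=\lambda}t^{\ell(w)}$. The Hall–Littlewood polynomial is
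$$\mathrm{HL}_\lambda=\frac1{W_\lambda(t)}\sum_{w\in W}w\Big(e^\lambda\prod_{\alpha>0}\frac{1-te^{-\alpha}}{1-e^{-\alpha}}\Big).$$
Let $\chi_G$ denote the alternating sum of the characters of the cohomology groups.

**Theorem B.** *Suppose $X$ is smooth and $D$ is a $G$-stable simple normal crossing divisor, possibly empty. Then*
$$\sum_p(-t)^p\chi_G\big(X,\Omega^p_X(\log D)\otimes L\big)=\sum_{O\subset X\setminus D}t^{\operatorname{codim}O}(1-t)^{\operatorname{rk}O}\sum_{\lambda\in\Delta_O\cap M_O(L)}\mathrm{HL}_\lambda .\tag{4}$$

Now let $E\to S$ be a principal bundle over a closed oriented manifold, with characteristic homomorphism $\kappa_E$. Let $p:E_X\to S$ be the associated bundle with fibre $X$. A subscript $E$ denotes the class or bundle induced on $E_X$ by an equivariant one on $X$.

**Corollary C (BKK for spherical bundles).** *Let $X$ and $D$ be as in Theorem B.*

*(a) Suppose $E$ is a $T$-bundle. The classes $[\overline O]_E$ generate $H^*(E_X,\mathbb R)$ as an $H^*(S,\mathbb R)$-module, and*
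$$p_*\big(e^{c_1(L_E)}[\overline O]_E\big)=\sum_Q\sum_{w\in W/W_Q}\int_Q\kappa_E\big(K_{w,\dim O-\dim Q}(\lambda)\big)\,d\mu_Q(w^{-1}\mathbf 1_O).$$

*(b) Suppose $E$ is a $G$-bundle. Then*
$$p_*\big(e^{c_1(L_E)}\,c(T_X(-\log D)_E)\big)=\sum_{O\subset X\setminus D\text{ essential}}\ \int_{\Delta_O}\kappa_E\big(J_{\Delta_O}(\lambda)\big)\,d\lambda_O .$$

For $G=T$ and $O$ the open orbit, (a) is exactly (0). Part (a) also applies to a $G$-bundle after pullback to $E/T$, and this pullback is injective on real cohomology.

Next let $Y=G/H$ be any spherical homogeneous space. Let $V_1,\dots,V_k$ be nonzero finite-dimensional $G$-stable spaces of sections of linearized line bundles on $Y$. Choose a smooth projective equivariant compactification $X$, with simple normal crossing boundary $D$, to which the maps $Y\to\mathbb P(V_i^*)$ extend. Let $L_i$ be the pullbacks of $\mathcal O(1)$.

For $a\in\mathbb N^k$ take $L=\bigotimes L_i^{a_i}$. Let $\mathcal I(a)$ be the right side of (3) for $\varphi=\mathbf 1_Y$. Let $\mathcal K(a)$ be the right side of (4), evaluated at $1\in T$. Both involve only the $B$-orbits in $Y$.

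**Corollary D.** *The functions $\mathcal I$ and $\mathcal K$ are polynomials in $a$. Put $\partial_i=\partial/\partial a_i$. For generic $f_i\in V_i$, the variety $Z=\{f_1=\dots=f_k=0\}\subset Y$ satisfies*
$$\chi(Z)=\prod_{i=1}^k\frac{\partial_i}{1+\partial_i}\,\mathcal I\,\Big|_{a=0},\qquad
\sum_{p,q}(-1)^q\,t^p\dim \operatorname{Gr}_F^pH^q(Z)=\prod_{i=1}^k\frac{1-e^{-\partial_i}}{1-te^{-\partial_i}}\,\mathcal K\,\Big|_{a=0}.$$

Some special cases are known:

* Formula (1) for $\varphi=1$ and $j=\dim X$ is the classical Duistermaat–Heckman form of Brion's theorem.
* Formula (4) at $t=0$ is Brion's description of the cohomology of $L$.
* When $Y$ is a reductive group and $\varphi=\mathbf 1_Y$, formula (3) is Kiritchenko's.

To my knowledge, the general statements of Theorems A and B and their corollaries are new. The example in §5 shows that an integral over $\Delta$ alone, as in the group case, gives the wrong answer in general. We do not treat quasitoric fibres, and we do not compute the product of two arbitrary cycle classes.

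## 2. Preliminaries

We use two published results.

**(O) Equivariant Chern classes** [Oh]. On projective $T$-varieties, $c^T$ is additive and commutes with equivariant pushforward. For a smooth $Z$ with an invariant simple normal crossing divisor $D$,
$$c^T(\mathbf 1_{Z\setminus D})=c^T(T_Z(-\log D))\cap[Z].$$
Let $E_N\to S_N=(\mathbb P^N)^{\dim T}$ be the standard $T$-bundles. Then $c^T(\varphi)$ is the limit of the classes $c(TS_N)^{-1}\cap c(\varphi_N)$, where $\varphi_N$ is the function induced on $E_N\times_TZ$.

**(V) Specialization** [Ve]. A morphism $z:\mathcal X\to\mathbb A^1$ defines an additive map $\sigma$ from constructible functions on $\mathcal X$ to those on $z^{-1}(0)$. For closed $F\subset\mathcal X$, the value $\sigma\mathbf 1_F(x)$ is the Euler characteristic of the stalk at $x$ of the nearby cycles of $\mathbb C_F$. The map $\sigma$ commutes with proper pushforward and smooth pullback. If $z$ is projective and $\gamma\in H^*(\mathcal X)$, then for small $\delta\neq0$,
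$$\int\gamma\cap c(\sigma\Phi)=\int\gamma\cap c(\Phi|_{z=\delta}).$$

The action of $W$ in §1.2 is the usual Hecke algebra action at $q=1$. It is defined on the $B$-invariant constructible functions of any $G$-variety. To see that it is an action, note that $\mathbf 1_{BwB}*\mathbf 1_{Bw'B}=\mathbf 1_{Bww'B}$ when lengths add, and that for a simple reflection $s$,
$$\mathbf 1_{BsB}*\mathbf 1_{BsB}=\chi(\mathbb C)\mathbf 1_B+\chi(\mathbb C^*)\mathbf 1_{BsB}=\mathbf 1_B .$$
The action commutes with pullback and pushforward along $G$-maps.

Let $P_\alpha\supset B$ be a minimal parabolic subgroup, and let $m:P_\alpha\times_BX\to X$ be the action map. Then
$$(1+s_\alpha)\varphi=m_*\tilde\varphi,\qquad\text{where }\tilde\varphi[g,x]=\varphi(x).\tag{5}$$
On a spherical variety this makes the action explicit. A $P_\alpha$-orbit with open $B$-orbit $O$ has one of four types [Kn]:

| $B$-orbits in the $P_\alpha$-orbit | action of $s=s_\alpha$ |
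|---|---|
| $O$ | $s\mathbf 1_O=\mathbf 1_O$ |
| $O,O'$ of equal rank | $s$ exchanges $\mathbf 1_O$ and $\mathbf 1_{O'}$ |
| $O,O',O''$ | $s\mathbf 1_O=-\mathbf 1_O,\quad s\mathbf 1_{O'}=\mathbf 1_O+\mathbf 1_{O''}$ |
| $O,O'$ of different ranks | $s\mathbf 1_O=-\mathbf 1_O,\quad s\mathbf 1_{O'}=2\cdot\mathbf 1_O+\mathbf 1_{O'}$ |

On $G/P_Q$ only the first two types occur. The cells $C_w=BwP_Q/P_Q$ therefore satisfy $v\mathbf 1_{C_w}=\mathbf 1_{C_{vw}}$. Here $C_e$ is open and $C_{w_0}$ is a point.

Put $I=\sum_jI_j$. The next lemma is familiar for flag varieties; compare [AM].

**Lemma 1.** *On any projective $G$-variety with a linearized line bundle, $I(w\varphi)=\mathcal T_wI(\varphi)$ for every $B$-invariant constructible $\varphi$.*

*Proof.* We may take $w=s_\alpha$. By equivariant resolution and induction on the dimension of the support, we may take $\varphi=f_*\mathbf 1_V$, where $f$ is a $B$-map from a smooth projective $B$-variety $V$.

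By (5), $(1+s_\alpha)\varphi$ is the pushforward of the constant function $1$ on $P_\alpha\times_BV$. This variety fibres over $P_\alpha/B=\mathbb P^1$. Its fibres over the two $T$-fixed points are $V$ and the $s_\alpha$-twist of $V$, with normal weights $-\alpha$ and $\alpha$. Localization gives
$$I\big((1+s_\alpha)\varphi\big)=(1+s_\alpha)\Big(\frac{1-\alpha}{-\alpha}\,I(\varphi)\Big)=(1+\mathcal T_{s_\alpha})I(\varphi).\qquad\square$$

Let $L_\lambda$ be the line bundle on $G/P_Q$ with weight $\lambda$ at the base point, and extend its Chern class linearly to real $\lambda$. Applying Lemma 1 to the point $C_{w_0}$ gives
$$K_w(\lambda)=\int_{G/P_Q}e^{c_1^T(L_\lambda)}\cap c^T(\mathbf 1_{C_w})\qquad(\lambda\in Q).\tag{6}$$

## 3. Proof of Theorem A

We degenerate $X$ to a horospherical variety, whose orbits are torus bundles over flag varieties, and compute the nearby cycles. The degeneration is Popov's [Po]. The description of its special fibre goes back to Vinberg and Popov [VP].

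Replacing $L$ by $L^k$ multiplies the degree $d$ part of either side of (1) by $k^{d+j}$. So it suffices to prove the sum of (1) over $j$ for all sufficiently divisible powers of $L$. We may therefore assume that $A^U$ is generated in degree one, where $A=\bigoplus_kH^0(X,L^k)$.

Then $A$ is also generated in degree one. We have a $G$-map $f:X\to X'=\operatorname{Proj}A$ with $f^*\mathcal O(1)=L$.

Write $A_k=\bigoplus_\lambda A_{k,\lambda}$ as a sum of simple modules. Let $\Gamma$ be the set of highest weights of $A_1$, so that $\Delta=\operatorname{conv}\Gamma$. Trivialize $L$ at a point of the open $B$-orbit, and normalize all eigensections to have value $1$ there. Products of normalized eigensections are then normalized. Denote the normalized eigensections of degree one by $s_\lambda$, for $\lambda\in\Gamma$.

### Step 1. The degeneration

Let $\vartheta$ be the sum of the positive coroots. Put
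$$\mathcal A=\bigoplus_{k,\lambda}\ \bigoplus_{i\ge\langle\lambda,\vartheta\rangle}z^iA_{k,\lambda}\ \subset A[z^{\pm1}].$$
Every highest weight $\nu\ne\lambda+\mu$ of $A_{k,\lambda}A_{l,\mu}$ satisfies $\langle\nu,\vartheta\rangle<\langle\lambda+\mu,\vartheta\rangle$. Hence $\mathcal A$ is a $\mathbb C[z]$-algebra. Moreover, $\mathcal A/z\mathcal A$ is the $G$-module $A$, with the product that retains only the component in $A_{k+l,\lambda+\mu}$.

The $U$-invariants of $\mathcal A/z\mathcal A$ form the algebra $A^U$, so $\mathcal A/z\mathcal A$ is generated in degree one. By the graded Nakayama lemma, so is $\mathcal A$ over $\mathbb C[z]$. Thus
$$\mathcal X=\operatorname{Proj}\mathcal A\subset\mathbb P(A_1^*)\times\mathbb A^1,$$
with homogeneous coordinates $\tilde v=z^{\langle\lambda,\vartheta\rangle}v$ for $v\in A_{1,\lambda}$. The group $G\times\mathbb C^*$ acts on $\mathcal X$, with the second factor acting through the degree in $z$. Over $z\ne0$ the family is $X'\times\mathbb C^*$. Let $X_0$ be the fibre over $0$.

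For a face $Q$, let $x_Q$ be the point with $z=0$, with $\tilde s_\lambda=1$ for $\lambda\in\Gamma\cap Q$, and with all other coordinates zero. Here the coordinates come from weight bases of the modules $A_{1,\lambda}$.

The coefficient of the highest weight vector is multiplicative on $\mathcal A/z\mathcal A$, so $x_\Delta\in X_0$. The homogeneous ideal of $Gx_\Delta$ in $\mathcal A/z\mathcal A$ is $G$-stable and contains no highest weight vector. Hence it is zero, and $Gx_\Delta$ is dense in $X_0$.

The toric variety $\overline{Tx_\Delta}=\bigsqcup_QTx_Q$ is fixed pointwise by $U^-$. It is thus $B^-$-stable, so $G\cdot\overline{Tx_\Delta}$ is closed. We conclude that
$$X_0=\bigsqcup_QGx_Q .$$
These orbits are distinct, because the coordinates from $A_{1,\lambda}$ all vanish on $Gx_Q$ exactly when $\lambda\notin Q$.

Let $M_Q$ be the lattice generated by differences of points of $\Gamma\cap Q$, and put $T_Q=\operatorname{Hom}(M_Q,\mathbb C^*)$. Let $d\lambda_Q$ be the measure on $Q$ normalized by $M_Q$.

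An element of $G$ fixes $x_Q$ exactly when it acts by a common scalar on the lowest weight lines of $A_{1,\lambda}^*$, for $\lambda\in\Gamma\cap Q$. Hence $Gx_Q\to G/P_Q$ is a principal $T_Q$-bundle. The $B$-orbits in $X_0$ are the preimages $O_{Q,w}$ of the cells $C_w$, and $x_Q\in O_{Q,e}$. By §2,
$$v\mathbf 1_{O_{Q,w}}=\mathbf 1_{O_{Q,vw}}.\tag{7}$$

### Step 2. Integrals on the special fibre

The orbit $O_{Q,w_0}$ is a single $T$-orbit. Its closure is a toric variety, possibly non-normal, with polytope $w_0Q$ and lattice $w_0M_Q$.

The logarithmic tangent bundle of a toric resolution is equivariantly trivial. By (O), $c^T(\mathbf 1_{O_{Q,w_0}})$ is therefore the fundamental class of the closure. The toric Duistermaat–Heckman formula, which is (0) for the bundles $E_N$, gives
$$I(\mathbf 1_{O_{Q,w_0}})=\int_Qe^{w_0\lambda}\,d\lambda_Q.$$
By (7) and Lemma 1,
$$I(\mathbf 1_{O_{Q,w}})=\int_QK_w(\lambda)\,d\lambda_Q.\tag{8}$$

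### Step 3. Specialization

Let $\Phi$ be the pullback of $f_*\varphi$ to $X'\times\mathbb C^*$, extended by zero to $\mathcal X$. Put $\operatorname{sp}\varphi=\sigma\Phi$. This is a $B$-invariant function on $X_0$.

Apply (V) to $E_N\times_T\mathcal X\to\mathbb A^1$. Take $\gamma$ to be $e^{c_1(\mathcal O(1))}c(TS_N)^{-1}$ times an arbitrary class from $S_N$. Letting $N\to\infty$ and using (O), we get
$$I(\varphi)=I(f_*\varphi)=I(\operatorname{sp}\varphi).$$

The map $\operatorname{sp}$ commutes with $W$. Indeed, the map $m$ in (5) is proper. Also $\sigma\tilde\Phi=\widetilde{\sigma\Phi}$, as one sees after smooth pullback to $P_\alpha\times\mathcal X$.

By (7), the value of $\operatorname{sp}\varphi$ on $O_{Q,w}$ is therefore $\operatorname{sp}(w^{-1}\varphi)(x_Q)$. In particular, this number depends only on $wW_Q$. Now (8) gives
$$I(\varphi)=\sum_Q\sum_{w\in W/W_Q}\operatorname{sp}(w^{-1}\varphi)(x_Q)\int_QK_w(\lambda)\,d\lambda_Q .$$
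So (1) follows from the next lemma.

### Step 4. The nearby cycles

**Lemma 2.** *For every $B$-invariant $\varphi$ we have $(\operatorname{sp}\varphi)(x_Q)\,d\lambda_Q=\mu_Q(\varphi)$.*

*Proof.* Let $\mathcal U\subset\mathcal X$ be the open set where $\tilde s_\lambda\ne0$ for all $\lambda\in\Gamma\cap Q$. By our normalization, the ratios of these coordinates define a map $\pi:\mathcal U\to T_Q$. It is $U$-invariant, and it is equivariant for a transitive action of $T$ on $T_Q$.

Put $F=\pi^{-1}(1)$. The action map $T\times F\to\mathcal U$ is a base change of $T\to T_Q$, so it is smooth. Both $z$ and $\Phi$ are $T$-invariant. Hence
$$\sigma\Phi(x_Q)=\sigma(\Phi|_F)(x_Q).$$

*A contracting action on $F$.* Fix $\lambda_0\in\Gamma\cap Q$. The variety $F$ is closed in the affine space with coordinates $z$ and $y_v=\tilde v/\tilde s_{\lambda_0}$. Here $v$ runs over the chosen basis of $A_1$, omitting the $s_\lambda$ with $\lambda\in Q$. The point $x_Q$ is the origin.

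Choose a coweight $\eta$ with $\langle\lambda-\lambda_0,\eta\rangle\ge0$ on $\Delta$ and equality exactly on $Q$. For an integer $q>0$, consider the one-parameter subgroup $(\eta-q\vartheta,\,q)$ of $T\times\mathbb C^*$. It gives $z$ degree $q$. If $v\in A_{1,\lambda}$ has weight $\nu$, it gives $\tilde v/\tilde s_{\lambda_0}$ degree
$$\langle\nu-\lambda_0,\eta\rangle+q\langle\lambda-\nu,\vartheta\rangle .$$
This is zero for $v=s_\lambda$ with $\lambda\in Q$. For all other basis vectors it is positive once $q$ is large. So $\mathbb C^*$ acts on $F$, scales all coordinates with positive weights, and preserves $\Phi$.

*The Milnor fibre is the global fibre.* We claim that
$$\sigma(\Phi|_F)(x_Q)=\int_{F\cap\{z=1\}}\Phi\,d\chi .\tag{9}$$
By additivity, it is enough to check this for the indicator function of a closed $\mathbb C^*$-stable subset $F'\subset F$. Put $F'_1=F'\cap\{z=1\}$.

The pullback of $F'\setminus\{z=0\}$ to the universal cover of $\mathbb C^*$ is $F_1'\times\mathbb C$, via $(y,\zeta)\mapsto e^\zeta\cdot y$. Let $\|y\|=\sum_i|y_i|^{1/d_i}$, summed over all coordinates (including $z$), with $d_i$ their weights.

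The preimage of the neighbourhood $\{\|\cdot\|<\epsilon\}$ is $\{(y,\zeta):e^{\operatorname{Re}\zeta}\|y\|<\epsilon\}$. This is a bundle of half-planes over $F'_1$. So the stalk of the nearby cycles at the origin is $H^*(F'_1)$, which proves (9).

*Counting orbit by orbit.* The right side of (9) equals
$$\sum_{O:\ \Delta_O\supset Q}\varphi(O)\,\chi(\text{fibre of }O\to T_Q).$$
The map $O\to T_Q$ factors through $O/U\cong\operatorname{Hom}(M_O,\mathbb C^*)$, and $U$-orbits are affine spaces. The fibre therefore has the Euler characteristic of $\operatorname{Hom}(M_O/M_Q,\mathbb C^*)$. This is $[M_O:M_Q]$ if $\operatorname{rk}O=\dim Q$, and $0$ otherwise.

Since $\dim Q\le\dim\Delta_O\le\operatorname{rk}O$, the first case occurs exactly when $O$ is essential and $\Delta_O=Q$. In that case $[M_O:M_Q]\,d\lambda_Q=d\lambda_O$. $\square$

This proves (1). If $\varphi$ is $G$-invariant, then $w\varphi=\varphi$ for all $w$. By (6) and localization,
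$$\sum_{w\in W/W_Q}K_w(\lambda)=\int_{G/P_Q}e^{c_1^T(L_\lambda)}c^T(T_{G/P_Q})=J_Q(\lambda).$$
This gives (2).

For (3), note that the Chern class of $G/B^-$ is $\prod_{\alpha>0}(1+c_1(L_\alpha))$. By functoriality it pushes forward to $|W_Q|$ times the Chern class of $G/P_Q$. By Weyl's dimension formula,
$$\int_{G/B^-}e^{c_1(L_\lambda)}=\prod_{\alpha>0}\frac{\langle\lambda,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}.$$
Hence the degree zero part of $J_Q$ is $\Psi/|W_Q|$. This gives (3) and completes the proof of Theorem A. $\square$

## 4. Proof of Theorem B

Write $\wedge_{-t}=\sum_i(-t)^i\wedge^i$ and $\operatorname{Sym}_t=\sum_i t^i\operatorname{Sym}^i$. These operations are mutually inverse in K-theory. For a smooth $G$-variety $Z$ with a linearized line bundle $\mathcal L$, put
$$\Theta_G(Z,\mathcal L)=\chi\big(Z,\ \mathcal L\otimes\wedge_{-t}\Omega_Z\otimes\operatorname{Sym}_t\mathfrak g^*\big)^G\in\mathbb Z[[t]].$$
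This is the Euler characteristic of the invariant part of cohomology. Each coefficient is finite in the cases below.

**Proposition 3.** *Let $Z$ be a smooth connected projective $G$-variety with finitely many orbits, and let $\mathcal L$ be globally generated. Let $Z^{ss}$ be the locus where some invariant section of a positive power of $\mathcal L$ is nonzero. For $x\in Z^{ss}$, the stabilizer $G_x$ acts on $\mathcal L_x$ by a character $\varepsilon_x$ of finite order. View it as a local system on the classifying space $\mathrm BG_x$, and put*
$$b_x=\sum_pt^p\dim H^{2p}(\mathrm BG_x,\varepsilon_x).$$
*Then*
$$\Theta_G(Z,\mathcal L)=\sum_{Gx\subset Z^{ss}}t^{\operatorname{codim}Gx}\,b_x .$$

*Proof.* Steps 1 and 2 follow the method of Teleman [Te, §§1, 2, 7].

**Step 1. A stratification.** Fix an invariant norm on one-parameter subgroups. For a linearized line bundle $\mathcal N$, let $\omega_{\mathcal N}(x,\beta)$ be the weight of $\beta$ on the fibre of $\mathcal N$ at $\lim_{a\to0}\beta(a)x$, divided by $|\beta|$. Put $\omega_{\mathcal N}(x)=\inf_{\beta\ne0}\omega_{\mathcal N}(x,\beta)$.

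The Hilbert–Mumford criterion, applied on $\operatorname{Proj}\bigoplus_k H^0(Z,\mathcal L^k)$, says that $Z^{ss}=\{\omega_{\mathcal L}\ge0\}$. Since there are finitely many orbits, there is $\epsilon>0$ with $\omega_{\mathcal L}\le-\epsilon$ off $Z^{ss}$.

Choose an ample linearized $\mathcal M$. It has finitely many weights at $T$-fixed points, so $|\omega_{\mathcal M}(x,\beta)|$ is bounded. Hence we can choose a rational $\delta>0$ with $\delta|\omega_{\mathcal M}(x,\beta)|\le\epsilon/3$ for all $x$ and $\beta$.

Take the Kirwan–Ness stratification of $Z$ for the ample class $\mathcal L'=\mathcal L+\delta\mathcal M$ ([Kw]; see [Te, (1.1)]). Each stratum has the form $\Sigma=G\times_PC^+$, with the following properties.

* There is a one-parameter subgroup $\beta$, with centralizer $G_\beta$ and parabolic subgroup $P$. The nilradical $\mathfrak u$ of $\mathfrak p$ has positive $\beta$-weights.
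* The variety $C^+$ is the set of points flowing to $C$ as $a\to0$. Here $C$ is a $G_\beta$-stable open subset of a component of $Z^\beta$, and it has a projective good quotient by $G_\beta$.
* For the semistable stratum, $\beta$ is trivial. On any other stratum $\omega_{\mathcal L'}$ is a negative constant, and it is attained by $\beta$ on $C$.

We have $\omega_{\mathcal L'}\ge-\epsilon/3$ on $Z^{ss}$ and $\omega_{\mathcal L'}\le-2\epsilon/3$ off it. So each stratum lies in $Z^{ss}$ or in its complement. In the first case $\beta$ has weight zero on $\mathcal L|_C$. In the second case it has negative weight.

**Step 2. The contribution of a stratum.** Let $c=\operatorname{codim}\Sigma$. Let $N$ be the normal bundle of $\Sigma$, restricted to $C$, and let $N_+$ be the normal bundle of $C$ in $C^+$. The bundles $N$, $N_+^*$ and $\mathfrak u^*$ have strictly negative $\beta$-weights.

For any equivariant vector bundle $\mathcal F$, the computation of local cohomology in [Te, (2.1)–(2.5)] gives
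$$\chi(Z,\mathcal F)^G=\sum_\Sigma(-1)^c\,\chi\big(C,\ \mathcal F\otimes\det N\otimes\operatorname{Sym}(N\oplus N_+^*)\otimes\wedge_{-1}\mathfrak u^*\big)^{G_\beta}.$$
Only terms of $\beta$-weight zero contribute, and there are finitely many of them.

In the $G_\beta$-equivariant K-theory of $C$ we have
$$T_Z=T_C+N_++N+\mathfrak g/\mathfrak p,\qquad \mathfrak g=\mathfrak g_\beta+\mathfrak u+\mathfrak g/\mathfrak p .$$
The two copies of $\mathfrak g/\mathfrak p$ cancel in $\wedge_{-t}\Omega_Z\otimes\operatorname{Sym}_t\mathfrak g^*$. So the contribution of $\Sigma$ to $\Theta_G(Z,\mathcal L)$ is
$$\chi\big(C,\ \mathcal L\otimes\wedge_{-t}\Omega_C\otimes\operatorname{Sym}_t\mathfrak g_\beta^*\otimes\Xi\big)^{G_\beta},$$
where
$$\Xi=\big[(-1)^c\det N\otimes\wedge_{-t}N^*\big]\otimes\operatorname{Sym}(N\oplus N_+^*)\otimes\wedge_{-t}N_+^*\otimes\wedge_{-1}\mathfrak u^*\otimes\operatorname{Sym}_t\mathfrak u^* .$$
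The bracket equals $\sum_i(-1)^it^{c-i}\wedge^iN$. Hence $\Xi$ is $t^c$ plus terms of negative weight.

Since $\beta$ acts trivially on $\Omega_C$ and $\mathfrak g_\beta$, the contribution is $t^c\,\Theta_{G_\beta}(C,\mathcal L)$ if $\Sigma\subset Z^{ss}$. Otherwise it is zero.

**Step 3. A Koszul computation.** Let $\Sigma\subset Z^{ss}$. The group $P$ has finitely many orbits on $C^+$, so $G_\beta$ has finitely many orbits on $C$. The good quotient of $C$ is then a point. Thus $C$ is smooth and affine, with only constant invariants.

By Luna's slice theorem [Lu], $C=G_\beta\times_KV$ for a reductive subgroup $K$ and a $K$-module $V$. The group $K$ has finitely many orbits on $V$.

Choose an invariant section of some $\mathcal L^k$ that is nonzero at $0\in V$. It vanishes nowhere on $V$, because every orbit closure in $V$ contains $0$. Line bundles on $V$ are trivial and units are constant, so this section has a $k$-th root on $V$. The group $K$ acts on that root by a character $\varepsilon$ of finite order.

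Since $T_C|_V=V+\mathfrak g_\beta/\mathfrak k$ in K-theory, we obtain
$$\Theta_{G_\beta}(C,\mathcal L)=\sum_{i,j}(-1)^it^{i+j}\dim\mathcal C^{i,j},\qquad \mathcal C^{i,j}=\big(\Omega^i(V)\otimes\operatorname{Sym}^j\mathfrak k^*\otimes\varepsilon\big)^K .$$
Each $\mathcal C^{i,j}$ is finite-dimensional, because $\mathbb C[V]^K=\mathbb C$.

Let $\iota:\mathcal C^{i,j}\to\mathcal C^{i-1,j+1}$ be contraction with the vector field $(\xi,v)\mapsto\xi v$. Before taking invariants, this is the Koszul complex of the $\dim V$ equations $\xi v=0$ on $\mathfrak k\times V$.

Over each $K$-orbit in $V$, the zero locus of these equations has dimension $\dim\mathfrak k$. There are finitely many orbits, so the zero locus has codimension $\dim V$. The complex is therefore exact for $i>0$, and it stays exact after taking invariants. Thus $\Theta_{G_\beta}(C,\mathcal L)$ is the Hilbert series of $\mathcal C^{0,\bullet}/\iota\,\mathcal C^{1,\bullet}$.

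The map $\iota$ preserves the grading defined by scaling $V$. Let $g\in\mathcal C^{0,j}$ be homogeneous of degree $l>0$ in $v$. Differentiating the identity
$$g(\operatorname{Ad}(e^{a\xi})\xi,\ e^{a\xi}v)=g(\xi,v)$$
at $a=0$ gives $\iota\,d_Vg=0$. Hence $d_Vg=\iota\tau$ for some $\tau\in\mathcal C^{2,j-1}$. Contracting with the Euler vector field $\mathbf e$ of $V$ gives
$$l\,g=\iota_{\mathbf e}\,d_Vg=-\iota(\iota_{\mathbf e}\tau).$$
So only the part of degree zero in $v$ survives in the quotient. That part is
$$(\operatorname{Sym}\mathfrak k^*\otimes\varepsilon)^K=H^*(\mathrm BK,\varepsilon).$$

**Step 4. Passing to orbits.** The $k$-th roots of the invariant section define an equivariant rank one local system $\varepsilon$ on $\Sigma$. By homotopy invariance, $H^*(\mathrm BK,\varepsilon)=H_G^*(\Sigma,\varepsilon)$.

Now filter $\Sigma$ by its orbits. The groups $H^*(\mathrm BG_x,\varepsilon_x)$ vanish in odd degrees, so the Gysin sequences break into short exact sequences. Hence
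$$\Theta_{G_\beta}(C,\mathcal L)=\sum_{Gx\subset\Sigma}t^{\operatorname{codim}Gx-c}\,b_x.$$
Multiplying by $t^c$ and summing over $\Sigma\subset Z^{ss}$ proves the proposition. $\square$

### The case $D=\emptyset$

We use two standard facts [Ma, §10]. First, the $\mathrm{HL}_\lambda$ form a $\mathbb Z[t]$-basis of $\mathbb Z[\Lambda]^W[t]$. Second, they are orthogonal:
$$\frac1{|W|}\operatorname{CT}\Big(\mathrm{HL}_\mu\,\overline{\mathrm{HL}_\lambda}\prod_{\alpha\in R}\frac{1-e^\alpha}{1-te^\alpha}\Big)=\frac{\delta_{\lambda\mu}}{W_\lambda(t)} .$$
Here CT is the constant term and $\overline{e^\nu}=e^{-\nu}$.

Write the left side of (4) as $\sum_\lambda a_\lambda(t)\,\mathrm{HL}_\lambda$. Fix a dominant $\lambda$, put $r=\dim T$, and take
$$Z=X\times G/B\cong G\times_BX,\qquad \mathcal L=L\boxtimes(G\times_B\mathbb C_{-\lambda}).$$
The bundle $\mathcal L$ is globally generated.

By the Atiyah–Bott formula, the factor $G/B$ contributes $W_\lambda(t)\overline{\mathrm{HL}_\lambda}$ to $\chi_G(Z,\mathcal L\otimes\wedge_{-t}\Omega_Z)$. The character of $\operatorname{Sym}_t\mathfrak g^*$ is $(1-t)^{-r}\prod_{\alpha\in R}(1-te^\alpha)^{-1}$. Weyl's integration formula and orthogonality now give
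$$a_\lambda(t)=(1-t)^r\,\Theta_G(Z,\mathcal L).$$

The $G$-orbits of $Z$ are the sets $G\times_BO$. Invariant sections of $\mathcal L^k$ are the eigensections of $L^k$ of weight $k\lambda$. So $G\times_BO\subset Z^{ss}$ exactly when $\lambda\in\Delta_O$.

For $x\in O$, the stabilizer $B_x$ is an extension of a diagonalizable group of dimension $r-\operatorname{rk}O$ by a unipotent group. Its component group acts trivially on the cohomology of the classifying space of its identity component. The character $\varepsilon_x$ is trivial exactly when $B_x$ acts on $L_x$ by $\lambda$, that is, when $\lambda\in M_O(L)$.

Hence $b_x=(1-t)^{\operatorname{rk}O-r}$ if $\lambda\in M_O(L)$, and $b_x=0$ otherwise. Proposition 3 now gives (4).

### The general case

Let $D_i$ be the components of $D$, and put $D_I=\bigcap_{i\in I}D_i$. The residue filtration gives, in equivariant K-theory,
$$\wedge_{-t}\Omega_X(\log D)=\sum_I(-t)^{|I|}\wedge_{-t}\Omega_{D_I}.$$
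The components of $D_I$ are smooth projective spherical varieties. For $O\subset D_I$, the condition $\lambda\in\Delta_O$ is the same whether computed in $D_I$ or in $X$. Indeed, it is a semistability condition, and the Hilbert–Mumford criterion is unchanged on passing to a closed invariant subvariety.

Apply the case already proved to each component of each $D_I$. If $O$ lies on exactly $l$ components of $D$, its term is multiplied by
$$\sum_{i}\binom li(-t)^it^{-i}=(1-1)^l.$$
Only the orbits outside $D$ remain. $\square$

## 5. The corollaries and an example

**Proof of Corollary C.** The classes of $B$-orbit closures span the Chow groups of $X$ (see [B3]). These groups are the homology of $X$, by the Białynicki-Birula decomposition. So generation follows from the Leray–Hirsch theorem.

Integration along the fibre commutes with pullback from the classifying space. Thus $p_*\gamma_E=\kappa_E(\int_X\gamma)$ for every equivariant class $\gamma$. Part (a) is now (1) with $\varphi=\mathbf 1_O$ and $j=\dim O$. Part (b) is (2) with $\varphi=\mathbf 1_{X\setminus D}$. $\square$

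In the same way, for an algebraic principal $G$-bundle $E$, applying $V\mapsto E\times_GV$ to (4) computes the K-theoretic pushforward of $(\Omega^p_X(\log D)\otimes L)_E$.

**Proof of Corollary D.** By Theorems A and B,
$$\mathcal I(a)=\int_Xe^{\sum a_ic_1(L_i)}\,c(T_X(-\log D)),\qquad \mathcal K(a)=\chi\Big(X,\ \wedge_{-t}\Omega_X(\log D)\otimes\bigotimes_iL_i^{a_i}\Big).$$
Both are polynomials in $a$. In the first, $\partial_i$ inserts a factor $c_1(L_i)$. In the second, $e^{-\partial_i}$ inserts a factor $L_i^{-1}$.

By Bertini's theorem, the zero locus $\overline Z\subset X$ of the $f_i$ is empty or smooth of codimension $k$, and it is transverse to all strata of $D$. So there is an exact sequence
$$0\to\bigoplus_i L_i^{-1}|_{\overline Z}\to\Omega_X(\log D)|_{\overline Z}\to\Omega_{\overline Z}(\log D)\to0 .$$
It follows that
$$\chi(Z)=\int_Xc(T_X(-\log D))\prod_i\frac{c_1(L_i)}{1+c_1(L_i)}.$$
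Using also the Koszul resolution of $\mathcal O_{\overline Z}$, we get
$$\chi\big(\overline Z,\wedge_{-t}\Omega_{\overline Z}(\log D)\big)=\chi\Big(X,\ \wedge_{-t}\Omega_X(\log D)\prod_i\frac{1-L_i^{-1}}{1-tL_i^{-1}}\Big).$$
Finally, $\operatorname{Gr}_F^pH^q(Z)=H^{q-p}(\overline Z,\Omega^p_{\overline Z}(\log D))$ by Deligne's theorem. $\square$

The same argument works with $D=\emptyset$. Together with the Lefschetz hyperplane theorem, it gives all Hodge numbers of generic complete intersections of ample, globally generated divisors in a smooth projective spherical variety.

**Example: smooth conics.** Let $G=\mathrm{SL}_3$, and let $Y\subset\mathbb P^5$ be the space of nondegenerate symmetric matrices up to scale. Take $L=\mathcal O(k)$ and write $\lambda=a\omega_1+b\omega_2$.

The eigensections are the monomials in the leading principal minors $d_1,d_2,d_3$. So $\Delta$ is the triangle with vertices $(2k,0)$, $(0,k)$, $(0,0)$. The integrand is
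$$\Psi=\tfrac12ab(a+b)+(a^2+4ab+b^2)+6(a+b)+6 .$$

There are four $B$-orbits in $Y$, distinguished by which of $d_1,d_2$ vanish. The orbit $d_1=d_2=0$ has rank one and its face is a point, so it is not essential. The other three contribute to (3) as follows.

| orbit | $\Delta_O$ | $d\lambda_O$ | order of $W_{\Delta_O}$ | contribution |
|---|---|---|---|---|
| $d_1d_2\neq0$ | $\Delta$ | $da\,db/12$ | 1 | $k^5/120+k^4/8+k^3/2+k^2/2$ |
| $d_1=0\neq d_2$ | edge $a=0$ | $db/3$ | 2 | $k^3/18+k^2/2+k$ |
| $d_2=0\neq d_1$ | edge $b=0$ | $da/3$ | 2 | $4k^3/9+2k^2+2k$ |

The total is $k^5/120+k^4/8+k^3+3k^2+3k$. With $h$ the hyperplane class, this means
$$c(\mathbf 1_Y)=1+3h+6h^2+6h^3+3h^4.$$
Generic linear sections of $Y$ of dimensions $1,2,3$ therefore have Euler characteristics $-1,\,3,\,-1$.

These values can be checked directly. The sections are the complements of three points in $\mathbb P^1$, of a smooth cubic in $\mathbb P^2$, and of Cayley's four-nodal cubic in $\mathbb P^3$. Without the two edge terms, the last two values would be wrong.
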